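\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{A short computation of the KBSM of $F_{0,3}\times S^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Dabkowski and Mroczkowski proved that the Kauffman Bracket Skein Module (\emph{KBSM}) of $F_{0,3}\times S^{1}$, where $F_{0,3}$ is a disk with two holes, is free on an explicit set of links. We give a short proof of their theorem, with the same basis and for any ring of coefficients. Filling the two holes turns a link into a bilinear difference operator, and linear independence is read off from the extreme coefficients and the poles of these operators. No invariance under Reidemeister moves has to be checked.
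\end{abstract}

\section{Introduction}

\noindent The skein modules of J.~Przytycki \cite{P1} and V.~Turaev \cite{T} carry polynomial invariants of links from $S^{3}$ over to arbitrary $3$-manifolds. This paper concerns the one that comes from the Kauffman bracket. We begin by fixing its definition.

\begin{definition}\label{def_kbsm}
Let $M$ be an oriented $3$-manifold and let $A$ be a unit in a commutative ring $R$. The \emph{KBSM} $\Sk_{2,\infty}(M;R,A)$ is the $R$-module generated by the isotopy classes of unoriented framed links in $M$, the empty link among them, subject to
\[
(K1)\quad L_{+}=AL_{0}+A^{-1}L_{\infty},\qquad\qquad
(K2)\quad L\sqcup\bigcirc=-(A^{2}+A^{-2})L .
\]
Here $L_{0}$ and $L_{\infty}$ are the smoothings of a crossing of $L_{+}$ in a ball, $L_{0}$ being the one in which the upper strand turns left, and $\bigcirc$ is a trivially framed unknot.
\end{definition}

\noindent These relations imply that a right-handed twist of the framing multiplies a link by $-A^{3}$. We write $\Lambda=\Z[A^{\pm1}]$ and $\Sk(M)=\Sk_{2,\infty}(M;\Lambda,A)$. The only result we quote is the classical computation for the solid torus, viewed as a thickened annulus \cite{T,P2}:
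\begin{equation}\label{eq_torus}
\Sk(D^{2}\times S^{1})\ \text{ is free with basis }\ \{x^{d}\mid d\geq0\},
\end{equation}
where $x^{d}$ consists of $d$ fibers $\{\mathrm{pt}\}\times S^{1}$ with the product framing.\medskip

\noindent Let $F_{0,3}$ be a disk with two holes. Answering a question of Przytycki \cite[Problem 4.4]{O}, M.~K.~Dabkowski and M.~Mroczkowski \cite{DM} showed that the \emph{KBSM} of $F_{0,3}\times S^{1}$ is free on a set of links that they call \emph{final words}. Theirs is the only proof known to us. It starts from a Reidemeister theorem for diagrams with arrows, refines the bracket five times, and verifies the invariance of the refinements case by case. This verification, which is what gives linear independence, takes up most of their paper.

We prove the same statement (Theorem \ref{MainResult}) by another route. Inserting elements $f,g$ of $\Sk(D^{2}\times S^{1})$ into the two holes of $F_{0,3}\times S^1$ makes every link a bilinear operation on $\Sk(D^{2}\times S^{1})$. This operation is an invariant by its very construction. For a final word it is an explicit difference operator with rational coefficients, and one such coefficient is enough to rule out a given linear relation.\medskip

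\noindent Several ingredients come from earlier work. The diagrams, the two relations of Lemma \ref{lemma_rel} and the basis are due to \cite{DM}, and our proof that the final words span is their reduction with the lower order terms discarded. Filtrations are used in this way by J.~March\'e \cite{M}, R.~Detcherry and M.~Wolff \cite{DW}, and J.~R.~Aranda and N.~Ferguson \cite{AF}. Lemma \ref{lemma_op} is a form of the action of the skein algebra of the torus found by C.~Frohman and R.~Gelca \cite{FG}; see also \cite{BS}. Pairing skeins with a glued-in solid torus goes back to \cite{FGL}, and P.~Gilmer and G.~Masbaum \cite{GM} proved independence of skeins in products of closed surfaces with $S^{1}$ by evaluating quantum invariants. Some Dehn fillings of $F_{0,3}\times S^{1}$ are treated by handle sliding in \cite{LSW}. Our contribution is the proof of Proposition \ref{prop_indep}. Apart from \eqref{eq_torus}, everything we use is proved below.

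\section{Diagrams of links in $F\times S^{1}$}

\noindent Let $F$ be a compact connected surface in the plane. We give $F\times S^{1}$ the product orientation and call the $S^{1}$ direction vertical. A link whose projection to $F$ is an immersion will be framed by the vertical vector field. For an oriented simple closed curve $\gamma\subset F$ and $w\in\Z$, let $\gamma_{w}$ be the graph of a map $\gamma\to S^{1}$ of degree $w$. Its framed isotopy class does not depend on the map. We call $w$ the \emph{label} of $\gamma$; it changes sign with the orientation of $\gamma$. In \cite{DM} the label is drawn as $w$ arrows.

A \emph{simple diagram} is a finite disjoint collection of labeled simple closed curves and points in $F$. It represents the link formed by the knots $\gamma_{w}$ and the fibers over the points. A curve is \emph{essential} if it bounds no disk in $F$, and the \emph{length} of a simple diagram is the number of its essential curves. Let $\Sk_{n}\subset\Sk(F\times S^{1})$ be the span of the simple diagrams of length at most $n$.

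\begin{lemma}\label{lemma_simple}
The module $\Sk(F\times S^{1})$ is the union of the $\Sk_{n}$, and $\Sk_{n}$ is spanned by the simple diagrams of length at most $n$ all of whose curves are essential.
\end{lemma}

\begin{proof}
Up to isotopy and a power of $-A^{3}$, any link is vertically framed and projects to an immersion whose only singularities are transverse double points. The two strands over a double point are joined by an arc of the fiber, and $(K1)$ applied near this arc removes the double point. Hence simple diagrams span. The inessential curves of a simple diagram lie in disjoint disks that miss the essential curves. By \eqref{eq_torus}, the part of the link over each such disk can be replaced by a linear combination of collections of fibers.
\end{proof}

\noindent In the next lemma we display only the components that change. We write $x\gamma_{w}$ for $\gamma_{w}$ together with a fiber just to the left of $\gamma$, and $\gamma_{w}x$ when the fiber is just to the right.

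\begin{lemma}\label{lemma_rel}
The following relations hold among simple diagrams.
\begin{description}
\item[$(1)$] $x\gamma_{w}=A\gamma_{w+1}+A^{-1}\gamma_{w-1}$ and $\gamma_{w}x=A^{-1}\gamma_{w+1}+A\gamma_{w-1}$.
\item[$(2)$] Let $\gamma\neq\eta$ be essential curves in a diagram of length $n$, oriented so that some complementary region lies to the right of $\gamma$ and to the left of $\eta$. Then
\[
\gamma_{v+1}\eta_{w}\equiv A^{2}\gamma_{v}\eta_{w+1}\pmod{\Sk_{n-1}}.
\]
\end{description}
\end{lemma}

\begin{proof}
$(1)$ Project onto the torus $\gamma\times S^{1}$; both framings are parallel to it. The fiber crosses $\gamma_{w}$ once, and the two smoothings are $\gamma_{w+1}$ and $\gamma_{w-1}$. Seen from the right of $\gamma$, the knot $\gamma_{w}$ is the upper strand of $x\gamma_{w}$, and turning left takes it upward along the fiber. This gives the first formula. For $\gamma_{w}x$ the crossing is reversed.

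$(2)$ Bring $\gamma$ and $\eta$ together along an arc in the common region, so that they are parallel strands in a small disk. Replace these strands in $\gamma_{v}\eta_{w+1}$ by a positive crossing. The resulting link $L$ satisfies
\[
L=A\,\gamma_{v}\eta_{w+1}+A^{-1}B .
\]
This is $(K1)$ applied along one of the two arcs into which the strands of $L$ cut the fiber over the crossing. In the first term, $\gamma$ runs down that arc and $\eta$ runs up. Now apply $(K1)$ along the other arc. The upper and lower strands are exchanged, and in the oriented smoothing $\gamma$ runs up the other arc while $\eta$ runs down. Thus
\[
L=A^{-1}\gamma_{v+1}\eta_{w}+AB' .
\]
In both $B$ and $B'$ the curves $\gamma$ and $\eta$ have merged into one, so $B,B'\in\Sk_{n-1}$.
\end{proof}

\section{Kauffman bracket skein module of $D^{2}\times S^{1}$}

\noindent Let $V=\Sk(D^{2}\times S^{1})$. By \eqref{eq_torus}, $V=\Lambda[x]$, where multiplication places two links over disjoint disks. Let $m_{w}:V\to V$ be the linear map that encircles a link by a counterclockwise curve with label $w$. Relation $(K2)$ gives $m_{0}(1)=-A^{2}-A^{-2}$. The knot $m_{1}(1)$ is a right-handed helix, which is a fiber with one right-handed twist of framing, so $m_{1}(1)=-A^{3}x$.\footnote{In \cite{DM} the letter $x$ denotes $m_{1}(1)$. Using the fiber instead only multiplies each basis element by a unit.}

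We embed $V$ in the field $\K=\Q(A,X)$ by $x=X+X^{-1}$. Let $\tau$ be the automorphism of $\K$ that fixes $A$ and sends $X$ to $A^{2}X$. Put $\delta=X-X^{-1}$ and, for $k\in\Z$,
\[
\xi_{k}=\tau^{k}(x)=A^{2k}X+A^{-2k}X^{-1},\qquad
\delta_{k}=\tau^{k}(\delta)=A^{2k}X-A^{-2k}X^{-1}.
\]
Finally, consider the operators $M_{w}=-A^{w}\left(X^{w}\tau+X^{-w}\tau^{-1}\right)$ on $\K$.

\begin{lemma}\label{lemma_op}
For all $w\in\Z$ and $f\in V$ we have $\delta\,m_{w}(f)=M_{w}(\delta f)$.
\end{lemma}

\begin{proof}
Lemma \ref{lemma_rel}(1) says that
\[
m_{w}\circ x=Am_{w+1}+A^{-1}m_{w-1},\qquad x\circ m_{w}=A^{-1}m_{w+1}+Am_{w-1},
\]
where $x$ acts by multiplication. Since $\tau\circ X=A^{2}X\circ\tau$, the operators $M_{w}$ satisfy the same two identities. Moreover $M_{0}(\delta)=-(A^{2}+A^{-2})\delta$ and $M_{1}(\delta)=-A^{3}x\delta$, so the claim holds for $f=1$ and $w=0,1$. The second identity extends it to $f=1$ and all $w$. The first then extends it to $f=x^{d}$ by induction on $d$.
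\end{proof}

\begin{lemma}\label{lemma_E}
The maps $E_{k,l}:V\times V\to\K$ given by $E_{k,l}(f,g)=\tau^{k}(\delta f)\,\tau^{l}(\delta g)$, where $k,l\in\Z$, are linearly independent over $\K$.
\end{lemma}

\begin{proof}
We have $E_{k,l}(x^{i},x^{j})=\delta_{k}\delta_{l}\,\xi_{k}^{i}\xi_{l}^{j}$ for all $i,j\geq0$. The $\delta_{k}$ are nonzero and the $\xi_{k}$ are pairwise distinct. Apply the Vandermonde determinant first in $i$ and then in $j$.
\end{proof}

\section{Kauffman bracket skein module of $F_{0,3}\times S^{1}$}

\noindent An essential curve in $F_{0,3}$ is parallel to the boundary of the left hole, to the boundary of the right hole, or to the outer boundary. As in \cite{DM}, we call it a $y$-, $z$- or $t$-curve, respectively. We orient $y$- and $z$-curves counterclockwise and $t$-curves clockwise. A simple diagram without inessential curves has \emph{type} $(a,b,c)$ if it has $a$, $b$ and $c$ curves of these three kinds. One region of the complement of its curves is again a disk with two holes; we call it \emph{central}.

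Fix a type $(a,b,c)\neq(0,0,0)$. The \emph{last curve} is the curve bordering the central region that is a $t$-curve if $c>0$, a $z$-curve if $c=0<b$, and a $y$-curve if $b=c=0$. Let $W_{w}x^{d}$ be the diagram of this type in which the last curve has label $w$, all other curves have label $0$, and $d$ fibers lie over the central region. For the type $(0,0,0)$ we define only $W_{0}x^{d}=x^{d}$.

\begin{definition}\label{def_final}
The \emph{final words} of type $(a,b,c)$ are the diagrams $W_{0}x^{d}$ and $W_{1}x^{d}$, where $d\geq0$ is arbitrary if $abc=0$, and $d=0$ if $abc\neq0$.
\end{definition}

\noindent In the notation of \cite{DM}, where a prime marks a curve with label $1$, these are the words
\[
y^{a}z^{b}t^{c}x^{d},\qquad y^{a-1}y'x^{d},\qquad y^{a}z^{b-1}z'x^{d},\qquad y^{a}z^{b}t^{c-1}t'x^{d}
\]
in which $x$, $y$, $z$, $t$ (primed or not) do not all occur.

\begin{proposition}\label{prop_span}
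The final words span $\Sk(F_{0,3}\times S^{1})$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma_simple}, $\Sk_{0}$ is spanned by the $x^{d}$. It remains to show for $n\geq1$ that, modulo $\Sk_{n-1}$, a simple diagram with $n$ curves, all essential, is a combination of final words.

Every region borders a curve, so Lemma \ref{lemma_rel}(1) removes all fibers. By Lemma \ref{lemma_rel}(2), the label of a curve can be made $0$ at the cost of a power of $A$ and a change in the label of one neighboring curve. In this way we push all labels toward the central region, and then across it to the last curve. So we need only consider the diagrams $W_{w}$ of a fixed type $(a,b,c)$.

Suppose that $abc=0$. By Lemma \ref{lemma_rel}(1),
\[
W_{w}x^{d+1}=A^{\pm1}W_{w+1}x^{d}+A^{\mp1}W_{w-1}x^{d}.
\]
Induction on $w$, upward and downward, expresses every $W_{w}x^{d}$ through the final words $W_{0}x^{e}$ and $W_{1}x^{e}$, $e\geq 0$.

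Suppose that $abc\neq0$. Three curves border the central region, and it lies to the right of each of them. Reversing one orientation in Lemma \ref{lemma_rel}(2), we see that the labels of any two of these curves can both be raised, or both lowered, by $1$, at the cost of a power of $A$. Since
\[
(1,0,1)+(0,1,1)-(1,1,0)=(0,0,2),
\]
the diagram $W_{w+2}$ is congruent to a unit multiple of $W_{w}$. Hence $W_{0}$ and $W_{1}$ suffice.
\end{proof}

\noindent We now fill the holes. For a framed link $L$ in $F_{0,3}\times S^{1}$ and $f,g\in V$, let $\Phi_{L}(f,g)\in V$ be the class in $D^{2}\times S^{1}$ of $L$ together with $f$ over the left hole and $g$ over the right hole. Isotopies and skein relations in $F_{0,3}\times S^{1}$ remain valid in $D^{2}\times S^{1}$. Therefore $L\mapsto\Phi_{L}$ defines a linear map on $\Sk(F_{0,3}\times S^{1})$.

Let $W$ be a final word of type $(a,b,c)$ with $d$ fibers. To obtain $\Phi_{W}(f,g)$, we encircle $f$ by the $y$-curves and $g$ by the $z$-curves, multiply the two results and $x^{d}$, and encircle the product by the $t$-curves. By Lemma \ref{lemma_op},
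\[
\delta\,\Phi_{W}(f,g)=\mathbf{T}\bigl(\delta^{-1}x^{d}\cdot\mathbf{Y}(\delta f)\cdot\mathbf{Z}(\delta g)\bigr),
\]
where $\mathbf{Y}$, $\mathbf{Z}$, $\mathbf{T}$ are compositions of $a$, $b$, $c$ operators $M_{w}$, respectively. All the factors equal $M_{0}$, except that for $W=W_{1}x^{d}$ exactly one is $M_{1}$ or $M_{-1}$. Expand
\[
\mathbf{Y}=\sum_{|r|\leq a}Y_{r}\tau^{r},\qquad
\mathbf{Z}=\sum_{|s|\leq b}Z_{s}\tau^{s},\qquad
\mathbf{T}=\sum_{|u|\leq c}T_{u}\tau^{u},
\]
with coefficients in $\Lambda[X^{\pm1}]$. Then
\begin{equation}\label{eq_Phi}
\delta\,\Phi_{W}=\sum_{r,s,u}\frac{p_{r,s,u}(W)}{\delta_{u}}\,E_{r+u,\,s+u},
\qquad
p_{r,s,u}(W)=T_{u}\cdot\tau^{u}\bigl(x^{d}Y_{r}Z_{s}\bigr)\in\Lambda[X^{\pm1}].
\end{equation}
We need two properties of these coefficients.
\begin{description}
\item[$\mathbf{(i)}$] $p_{r,s,u}(W)=0$ unless $|r|\leq a$, $|s|\leq b$ and $|u|\leq c$.
\item[$\mathbf{(ii)}$] If $(|r|,|s|,|u|)=(a,b,c)$ then, up to units of $\Lambda$,
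\[
p_{r,s,u}(W_{0}x^{d})=\xi_{u}^{d},\qquad p_{r,s,u}(W_{1}x^{d})=X^{\varepsilon}\xi_{u}^{d},
\]
where $\varepsilon=\pm1$ does not depend on $d$.
\end{description}
The first is clear. For the second, an extreme coefficient of a composition of operators $M_{w}$ arises in only one way: by taking $-A^wX^{w}\tau$ from every factor, or $-A^wX^{-w}\tau^{-1}$ from every factor. Moving $\tau^{\pm1}$ past a power of $X$ contributes only a power of $A$.

\begin{proposition}\label{prop_indep}
The maps $\Phi_{W}$, where $W$ runs over the final words, are linearly independent over $\Lambda$. In particular, so are the final words.
\end{proposition}

\begin{proof}
Suppose that $\sum_{W}\lambda_{W}\Phi_{W}=0$ is a nontrivial relation. Among the words with $\lambda_{W}\neq0$ choose one of greatest length $n$, and let $(a,b,c)$ be its type. Put $p_{r,s,u}=\sum_{W}\lambda_{W}\,p_{r,s,u}(W)$. By \eqref{eq_Phi} and Lemma \ref{lemma_E}, the total coefficient of each $E_{r+u,s+u}$ vanishes:
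\begin{equation}\label{eq_line}
\sum_{j\in\Z}\frac{p_{r-j,\,s-j,\,u+j}}{\delta_{u+j}}=0\qquad\text{for all }r,s,u\in\Z.
\end{equation}
By (i), $p_{r,s,u}=0$ whenever $|r|+|s|+|u|>n$. If $(|r|,|s|,|u|)=(a,b,c)$, then only words of type $(a,b,c)$ contribute to $p_{r,s,u}$, and (ii) gives
\begin{equation}\label{eq_top}
p_{r,s,u}=P(\xi_{u})+X^{\varepsilon}Q(\xi_{u}),
\end{equation}
where $P$ and $Q$ are polynomials over $\Lambda$, not both zero. Their coefficients are, up to units, the $\lambda_{W}$ for the words of type $(a,b,c)$.\medskip

\noindent\textbf{Case 1} ($abc=0$). Take $(r,s,u)=(a,-b,0)$ if $c=0$, and $(r,s,u)=(a,b,c)$ otherwise. One of the three numbers $|r-j|$, $|s-j|$, $|u+j|$ equals $|j|$, and by the triangle inequality the other two add up to at least $n$. So all terms of \eqref{eq_line} with $j\neq0$ vanish, and therefore $p_{r,s,u}=0$. By \eqref{eq_top}, this forces $Q\neq0$ and $X\in\Q(A)(\xi_{u})$. That is impossible, because the substitution $X\mapsto A^{-4u}X^{-1}$ fixes $\xi_{u}$ but not $X$.\medskip

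\noindent\textbf{Case 2} ($abc\neq0$). Take $(r,s,u)=(a,b,c)$. Final words of this type contain no fibers, so $P$ and $Q$ are constants. As a function of $X$, $\delta_{k}$ vanishes exactly at $\pm A^{-2k}$. Hence the terms of \eqref{eq_line} with $j\neq0$ have no pole at $X=\pm A^{-2c}$, and neither has the remaining term $p_{a,b,c}/\delta_{c}$. Thus $P+X^{\varepsilon}Q$ vanishes at both $A^{-2c}$ and $-A^{-2c}$. This gives $P=Q=0$, a contradiction.
\end{proof}

\noindent The \emph{final Kauffman bracket} $\langle D\rangle_{f}$ of \cite{DM} is the linear combination of final words obtained by rewriting a diagram $D$, which may have crossings, by means of relations that hold in the \emph{KBSM}. The order of the rewriting steps will not matter to us.

\begin{theorem}[Dabkowski and Mroczkowski]\label{MainResult}
For every commutative ring $R$ and every unit $A\in R$, the final words form a basis of $\Sk_{2,\infty}(F_{0,3}\times S^{1};R,A)$. In particular, this module is free. The bracket $\langle D\rangle_{f}$ depends only on the framed link represented by $D$, and so is unchanged by the regular Reidemeister moves.
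\end{theorem}

\begin{proof}
For $R=\Lambda$ the first statement follows from Propositions \ref{prop_span} and \ref{prop_indep}. Since the tensor product is right exact, Definition \ref{def_kbsm} gives
\[
\Sk_{2,\infty}(F_{0,3}\times S^{1};R,A)\cong\Sk(F_{0,3}\times S^{1})\otimes_{\Lambda}R ,
\]
and the general case follows.

The combination $\langle D\rangle_{f}$ equals $D$ in the \emph{KBSM}, so it is the unique expansion of the class of $D$ in this basis. The regular Reidemeister moves $\Omega_{2},\dots,\Omega_{5}$ of \cite{DM} are isotopies during which the projection remains an immersion. They therefore preserve the vertically framed link, and with it $\langle D\rangle_{f}$.
\end{proof}

\begin{thebibliography}{LSW}

\bibitem[AF]{AF} J.~R.~Aranda, N.~Ferguson, \emph{Generating sets for the Kauffman skein module of a family of Seifert fibered spaces}, New York J. Math. 28 (2022), 44--68.

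\bibitem[BS]{BS} Y.~Berest, P.~Samuelson, \emph{Double affine Hecke algebras and generalized Jones polynomials}, Compos. Math. 152 (2016); arXiv:1402.6032.

\bibitem[DM]{DM} M.~K.~Dabkowski, M.~Mroczkowski, \emph{KBSM of the product of a disk with two holes and $S^{1}$}, Topology Appl. 156 (2009); arXiv:0808.3782.

\bibitem[DW]{DW} R.~Detcherry, M.~Wolff, \emph{A basis for the Kauffman skein module of the product of a surface and a circle}, Algebr. Geom. Topol. 21 (2021); arXiv:2001.05421.

\bibitem[FG]{FG} C.~Frohman, R.~Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. 352 (2000); arXiv:math/9806107.

\bibitem[FGL]{FGL} C.~Frohman, R.~Gelca, W.~Lofaro, \emph{The A-polynomial from the noncommutative viewpoint}, Trans. Amer. Math. Soc. 354 (2002), 735--747.

\bibitem[GM]{GM} P.~M.~Gilmer, G.~Masbaum, \emph{On the skein module of the product of a surface and a circle}, Proc. Amer. Math. Soc. 147 (2019), 4091--4106.

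\bibitem[LSW]{LSW} M.~Liang, S.~Shi, X.~Wang, \emph{Kauffman bracket skein module of two families of Seifert manifolds}, arXiv:2409.09438.

\bibitem[M]{M} J.~March\'e, \emph{The skein module of torus knots}, Quantum Topol. 1 (2010); arXiv:1001.2436.

\bibitem[O]{O} T.~Ohtsuki (ed.), \emph{Problems on invariants of knots and $3$-manifolds}, Geom. Topol. Monogr. 4 (2002), 377--572.

\bibitem[P1]{P1} J.~H.~Przytycki, \emph{Skein modules of $3$-manifolds}, Bull. Polish Acad. Sci. Math. 39 (1991), 91--100.

\bibitem[P2]{P2} J.~H.~Przytycki, \emph{Fundamentals of Kauffman bracket skein modules}, Kobe J. Math. 16 (1999); arXiv:math/9809113.

\bibitem[T]{T} V.~G.~Turaev, \emph{The Conway and Kauffman modules of a solid torus}, Zap. Nauchn. Sem. LOMI 167 (1988), 79--89.

\end{thebibliography}

\end{document}
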